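\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{reminder}[thm]{Reminder}
\newtheorem{setupnot}[thm]{Setup and Notation}
\numberwithin{equation}{thm}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\cO}{\mathcal O}

\title[Klt varieties with trivial canonical class]{Klt varieties with trivial canonical class.\\ Short proofs of the Bochner principle and of the existence of holonomy covers}
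\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the two main theorems of Greb, Guenancia and Kebekus on
singular Ricci-flat metrics of klt varieties with numerically trivial canonical
divisor. The Bochner principle is deduced from a Liouville theorem on the smooth
locus, proved by a single integration by parts. A twisted form of the principle
then yields the holonomy cover by way of Bieberbach's theorem. Neither stability
of the tangent sheaf nor any algebraicity criterion for foliations is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two facts about a compact Ricci-flat K\"ahler manifold underlie the Decomposition
Theorem of Beauville and Bogomolov, \cite{Bea83}. Its holomorphic tensors are
parallel, and on a finite \'etale cover its holonomy group is connected and its
flat directions are those of a torus factor.

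Now let $X$ be a projective klt variety with $K_X \equiv 0$. Eyssidieux, Guedj and
Zeriahi constructed Ricci-flat K\"ahler metrics on $X_{\reg}$, \cite{EGZ09}. When
$X$ is singular these are incomplete, and the classical arguments break down.
Greb, Guenancia and Kebekus showed that both facts survive nonetheless,
\cite[Thms.~A and B]{GGK19}, and their results entered H\"oring and Peternell's
proof of the singular Decomposition Theorem, \cite{HP19}. This paper gives simpler
proofs of both theorems.

\subsection{The Bochner principle}

\begin{bigthm}[Bochner principle, Section~\ref{sec:bochner}]\label{thm:A}
  Let $X$ be a projective klt variety with $K_X \equiv 0$, let $H$ be an ample
  divisor, and let $\omega \in c_1(H)$ be the singular Ricci-flat metric. For all
  $p,q \geq 0$, every holomorphic section of
  $TX_{\reg}^{\otimes p} \otimes T^*X_{\reg}^{\otimes q}$ is parallel with respect
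  to $\omega$. Evaluation at $x \in X_{\reg}$ thus identifies these sections with
  the holonomy-invariant tensors at $x$.
\end{bigthm}

The proof revolves around one function. On $X_{\reg}$, write
$\omega = \kappa + dd^c\psi$, where $\kappa$ is a K\"ahler form on a resolution.
Then $\psi$ is an exhaustion function, and $\int \Delta\psi = 0$ because the
singular locus has codimension at least two. This alone forces every non-negative
subharmonic function of growth $O(\psi)$ to be harmonic. If $\sigma$ is a
holomorphic tensor, then $\log(1+|\sigma|^2)$ is such a function.

\subsection{The holonomy cover}

\begin{bigthm}[Holonomy cover, Section~\ref{sec:cover}]\label{thm:B}
  In the situation of Theorem~\ref{thm:A}, there is a quasi-\'etale cover
  $\gamma : A \times Z \to X$ with the following properties.
  \begin{enumerate}[label=\textup{(B.\arabic*)}]
  \item\label{B1} $A$ is an Abelian variety of dimension $\wt q(X)$.
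  \item\label{B2} $Z$ is a projective variety with canonical singularities,
    $K_Z \sim 0$ and $\wt q(Z)=0$.
  \item\label{B3} $\gamma^*\omega = \pr_1^*\omega_A + \pr_2^*\omega_Z$, where
    $\omega_A$ is flat and $\omega_Z$ is a singular Ricci-flat metric. The
    holonomy group of $A \times Z_{\reg}$ is connected, and it fixes no non-zero
    vector tangent to $Z$.
  \end{enumerate}
\end{bigthm}

The difficulty is to exclude flat directions on $Z$. We split them off the
universal cover of $Z_{\reg}$. The Bochner principle, with coefficients in a
vector bundle, shows that the remaining factor has a discrete group of holomorphic
isometries. This takes the place of the compactness that the Cheeger--Gromoll
theorem provides in the smooth case, and Bieberbach's theorem applies.

\subsection{Comparison with earlier results}

In \cite{GGK19}, Theorem~\ref{thm:A} is derived from Theorem~\ref{thm:B},
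polystability of the tensor sheaves and the classification of holonomy groups.
Claudon, Graf, Guenancia and Naumann found a direct proof, which also covers
K\"ahler spaces, \cite[Thm.~A]{CGGN22}. It applies Bochner's formula to smooth
approximations of $\omega$, and must show that the errors caused by their Ricci
curvature and by the poles of the tensor vanish in the limit. We apply the formula
to $\omega$ itself, so there are no such errors.

The closest argument is Odaka's proof of a Bochner principle for homogeneous forms
on Calabi--Yau cones, \cite[Sect.~2]{Oda26}. It also works on the smooth locus,
and also bounds $\log(1+|\sigma|^2)$ by a polynomial estimate for the metric. It
then constructs cut-off functions whose gradients and Laplacians are controlled by
local energy estimates along the exceptional divisor. Our simplification is
Lemma~\ref{lem:liouville}: the gradient term is discarded because of its sign, and
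the only remaining input is an intersection number. The lemma is of a type
familiar from the theory of parabolic manifolds. Taking logarithms of norms is an
old device, cf.\ \cite{BS94}. The polynomial estimate goes back to Tsuji,
\cite{Tsu88}, and is part of the construction of $\omega$; we include its proof.

The original proof of Theorem~\ref{thm:B} rests on Druel's integrability theorem,
\cite{Dru18}, which uses reduction to positive characteristic. Campana avoids this
by first proving that the non-flat factors are algebraically integrable,
\cite{Cam21}. One can also invoke his theorem on linear representations of
fundamental groups of special manifolds, \cite{Cam04}; see \cite[Sect.~5]{Gue25}
for a survey of the flat factor. Fu, Guo, Song and Wang obtain the stronger result
that $\pi_1(Z_{\reg})$ is finite, using the theory of RCD spaces, \cite{FGSW26}.

We use none of these results, and no statement of \cite{GGK19}. Besides classical
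geometry, our proof of Theorem~\ref{thm:B} quotes Corlette's theorem on harmonic
metrics and two covering constructions that the original proof also needs,
Fact~\ref{fact:covers}. Several ideas in it are borrowed. Higgs fields on compact
Ricci-flat manifolds were shown to be parallel in \cite{BBGL16}. The use of
Bieberbach's theorem is modelled on \cite{CG71}, and holomorphic flows are used to
split off flat factors in \cite[Sect.~2]{FGSW26}. The normaliser argument of
Proposition~\ref{prop:components} and the assembly in Section~\ref{sec:cover} are
adapted from \cite[Sect.~7]{GGK19}.

\subsection{Outline of the paper}

Part~\ref{part:I} fixes notation and recalls the construction of $\omega$.
Part~\ref{part:II} proves Theorem~\ref{thm:A}. Part~\ref{part:III}, which is not
needed for Theorem~\ref{thm:A}, proves Theorem~\ref{thm:B}.

\part{Preparations}\label{part:I}

\section{Notation and conventions}

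\subsection{Global conventions}

Varieties are complex and irreducible. A \emph{quasi-\'etale cover} is a finite
surjective morphism of normal varieties that is \'etale in codimension one. Such
covers of $X$ correspond to connected finite \'etale covers of $X_{\reg}$, and
they are klt if $X$ is. We write $q(X) = h^1(X,\cO_X)$. The \emph{augmented
irregularity} $\wt q(X)$ is the supremum of $q$ over all quasi-\'etale covers. The
letter $C$ denotes positive constants that may change from line to line.

\subsection{Differential-geometric notions}

We set $dd^c = i\partial\bar\partial$ and omit the factor $2\pi$ from Chern
classes. On a K\"ahler manifold $(M,\omega)$, we write
$\Delta u = \tr_\omega dd^c u$ and integrate functions against $\omega^{\dim M}$.

\begin{reminder}[Bochner's formula, {\cite[Ch.~III, \S1]{Kob87}}]
  Let $E$ be a Hermitian holomorphic vector bundle on $M$, with Chern connection
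  $\nabla$ and curvature $\Theta_E$. Its \emph{mean curvature} is
  $R_E = \sum_j \Theta_E(e_j,\bar e_j)$, where $(e_j)$ is a unitary frame of $TM$.
  It is compatible with duals and tensor products, and $R_{TM}=0$ if $\omega$ is
  Ricci-flat. Every holomorphic section $\sigma$ of $E$ satisfies
  \begin{equation}\label{eq:bochner}
    \Delta|\sigma|^2 = |\nabla\sigma|^2 - \langle R_E\sigma,\sigma\rangle .
  \end{equation}
\end{reminder}

\section{Singular K\"ahler-Einstein metrics}

\subsection{The standard setting}

Let $X$ be a projective klt variety of dimension $n$ with $K_X \equiv 0$. Some
multiple $mK_X$ is linearly trivial, \cite[Ch.~V, Cor.~4.9]{Nak04}. A generator
$s$ defines a volume form $\mu_X = |s\wedge\bar s|^{1/m}$ on $X_{\reg}$, which we
view as a measure on $X$. Let $H$ be ample, and let $\omega_0 \in c_1(H)$ be a
multiple of the Fubini--Study form of a projective embedding.

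\begin{thm}[Existence of Ricci-flat metrics, {\cite[Thms.~7.5 and 7.12]{EGZ09}}]\label{thm:EGZ}
  There is a unique positive current $\omega = \omega_0 + dd^c\varphi$ with
  $\varphi$ bounded such that $\omega^n$ is a constant multiple of $\mu_X$. On
  $X_{\reg}$, it is a smooth Ricci-flat K\"ahler form. \qed
\end{thm}

\begin{setupnot}[Standard setting]\label{setting}
  Let $X$, $H$, $\omega$ be as above, normalise $\varphi \geq 1$, and write
  $M := X_{\reg}$. By Hironaka's theorem, there is a projective resolution
  $\pi : \wh X \to X$, isomorphic over $M$, such that
  $\wh X \setminus M = \bigcup D_i$ is a simple normal crossing divisor and
  $\pi^*H - \sum d_iD_i$ is ample for suitable rational numbers $d_i > 0$. Let
  $s_i$ be a section of $\cO_{\wh X}(D_i)$ that defines $D_i$. Choose Hermitian
  metrics on these bundles, with curvature forms $\Theta_i$, such that
  $|s_i| \leq 1$ and such that $\kappa := \pi^*\omega_0 - \sum d_i\Theta_i$ is a
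  K\"ahler form on $\wh X$. On $M$, set
  \[
    \lambda := \sum d_i \log|s_i|^2 \qquad\text{and}\qquad
    \psi := \varphi - \lambda .
  \]
  The function $\psi : M \to [1,\infty)$ is smooth and proper, and on $M$ we have
  \begin{equation}\label{eq:psi}
    \kappa = \omega_0 + dd^c\lambda, \qquad \omega = \kappa + dd^c\psi, \qquad
    0 \leq -\log|s_i|^2 \leq C\psi .
  \end{equation}
  Finally, $\mu_X = \prod |s_i|^{2a_i}\,dV$, where $dV$ is a smooth positive
  volume form on $\wh X$ and the $a_i > -1$ are the discrepancies.
\end{setupnot}

\subsection{Growth of the metric}

The metric $\omega$ is constructed as follows.

\begin{fact}[Approximation, {\cite[proof of Thm.~3.5]{EGZ09}, \cite{EGZ08,DP10}}]\label{fact:approx}
  For $0 < \eps \leq 1$, let
  $\omega_\eps = \pi^*\omega_0 + \eps\kappa + dd^c\varphi_\eps$, with
  $\sup\varphi_\eps = 0$, be the K\"ahler form on $\wh X$ given by Yau's theorem
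  whose volume form is a constant multiple of
  $\prod(|s_i|^2+\eps)^{a_i}\,dV$. Then the $\varphi_\eps$ are uniformly bounded,
  and $\omega_\eps \to \pi^*\omega$ as currents when $\eps \to 0$. \qed
\end{fact}

The next estimate is standard, cf.\ \cite{Tsu88,Pau08,EGZ09}.

\begin{prop}[Tsuji's estimate]\label{prop:tsuji}
  In Setting~\ref{setting}, we have
  $e^{-C\psi}\kappa \leq \omega \leq e^{C\psi}\kappa$ on $M$.
\end{prop}
\begin{proof}
  All constants below are independent of $\eps$. Set
  \[
    \tau := \tr_{\omega_\eps}\kappa \qquad\text{and}\qquad
    f_\eps := \sum_{a_i>0} a_i\log(|s_i|^2+\eps).
  \]
  Since $dd^c\log(|s_i|^2+\eps) \geq -C\kappa$ for all $i$, we can choose $C$ such
  that the form $\beta := C\kappa + dd^cf_\eps$ is semipositive and
  $\Ric\omega_\eps \geq -\beta$. The Chern--Lu inequality, \cite{Lu68}, for the
  identity map $(\wh X,\omega_\eps) \to (\wh X,\kappa)$ gives
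  \[
    \Delta_{\omega_\eps}\log\tau \;\geq\;
    \tau^{-1}\langle\Ric\omega_\eps,\kappa\rangle_{\omega_\eps} - C\tau
    \;\geq\; -\tr_{\omega_\eps}\beta - C\tau .
  \]
  Hence $\Delta_{\omega_\eps}(\log\tau + f_\eps) \geq -(b-1)\tau$ for some
  constant $b>1$. On $M$, we have
  $dd^c(\varphi_\eps-\lambda) = \omega_\eps - (1+\eps)\kappa$. Therefore,
  \[
    \Phi := \log\tau + f_\eps - b(\varphi_\eps-\lambda)
    \qquad\text{satisfies}\qquad \Delta_{\omega_\eps}\Phi \geq \tau - bn .
  \]
  The function $\Phi$ tends to $-\infty$ along $\bigcup D_i$, so it attains its
  maximum on $M$. At that point $\tau \leq bn$. As $f_\eps \leq C$,
  $\lambda \leq 0$ and $|\varphi_\eps| \leq C$, it follows that $\Phi \leq C$
  everywhere. By \eqref{eq:psi}, this gives $\log\tau \leq C\psi$, so that
  $\omega_\eps \geq e^{-C\psi}\kappa$. The lower bound for $\omega$ follows as
  $\eps \to 0$. It implies the upper bound, because
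  $\omega^n \leq e^{C\psi}\kappa^n$.
\end{proof}

\part{The Bochner principle}\label{part:II}

\section{A Liouville theorem}

\begin{lem}[Liouville theorem]\label{lem:liouville}
  Let $(M,\omega)$ be a K\"ahler manifold, not necessarily complete. Let
  $\psi : M \to [1,\infty)$ be a smooth, proper function such that $\Delta\psi$ is
  integrable and $\int_M\Delta\psi = 0$. If $u$ is a smooth function with
  $\Delta u \geq 0$ and $0 \leq u \leq c\,\psi$ for a constant $c$, then
  $\Delta u = 0$.
\end{lem}
\begin{proof}
  For $t > 1$, set $v := \max(1-\psi/t,\,0)$. Then $v^3$ is of class $C^2$, has
  compact support, and satisfies
  \[
    \Delta v^3 = -\frac3t\,v^2\Delta\psi + \frac{6}{t^2}\,v\,|\partial\psi|^2
    \;\geq\; -\frac3t\,v^2\Delta\psi .
  \]
  On the support of $v$ we have $0 \leq u \leq ct$. Green's formula thus gives
  \[
    \int_M v^3\,\Delta u \;=\; \int_M (u-ct)\,\Delta v^3
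    \;\leq\; 3\int_M \Bigl(c-\frac ut\Bigr)v^2\,\Delta\psi .
  \]
  Let $t \to \infty$. The left side increases to $\int_M\Delta u$. The factor
  $(c-u/t)v^2$ lies in $[0,c]$ and tends to $c$ pointwise, so the right side tends
  to $3c\int_M\Delta\psi = 0$ by dominated convergence.
\end{proof}

\begin{lem}[The exhaustion has no flux]\label{lem:flux}
  In Setting~\ref{setting}, the function $\Delta\psi$ is integrable on $M$, and
  $\int_M\Delta\psi = 0$.
\end{lem}
\begin{proof}
  By \eqref{eq:psi}, we have
  $(\Delta\psi)\,\omega^n = n(\omega^n - \kappa\wedge\omega^{n-1})$. The current
  $\pi^*\omega$ has bounded potentials. By Bedford--Taylor theory, \cite{BT82},
  the positive measures $(\pi^*\omega)^n$ and $\kappa\wedge(\pi^*\omega)^{n-1}$
  therefore put no mass on $\bigcup D_i$, and their total masses are computed in
  cohomology. So,
  \[
    \int_M\omega^n = H^n \qquad\text{and}\qquad
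    \int_M\kappa\wedge\omega^{n-1}
    = \Bigl(\pi^*H - \sum d_iD_i\Bigr)\cdot(\pi^*H)^{n-1}.
  \]
  These numbers agree, since $\dim\pi(D_i) \leq n-2$ by normality.
\end{proof}

\section{Proof of Theorem~\ref*{thm:A} (``Bochner principle'')}\label{sec:bochner}

We allow coefficients in a vector bundle. This does not lengthen the proof, and is
needed in Part~\ref{part:III}.

\begin{thm}[Bochner principle with coefficients]\label{thm:twisted}
  In Setting~\ref{setting}, let $E$ be a Hermitian holomorphic vector bundle on
  $\wh X$. Let $\sigma$ be a holomorphic section of
  $F := TM^{\otimes p}\otimes T^*M^{\otimes q}\otimes E|_M$ over $M$, and assume
  that $\langle R_F\sigma,\sigma\rangle \leq 0$ everywhere. Then $\nabla\sigma=0$
  and $\langle R_F\sigma,\sigma\rangle = 0$.
\end{thm}
\begin{proof}
  Set $u := \log(1+|\sigma|^2)$. Formula~\eqref{eq:bochner} and the inequality
  $\bigl|\partial|\sigma|^2\bigr| \leq |\sigma|\,|\nabla\sigma|$ give
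  \begin{equation}\label{eq:log}
    \Delta u \;\geq\; \frac{|\nabla\sigma|^2}{(1+|\sigma|^2)^2}
    - \frac{\langle R_F\sigma,\sigma\rangle}{1+|\sigma|^2} \;\geq\; 0 .
  \end{equation}
  Next, consider
  $\wh F := T\wh X^{\otimes p}\otimes T^*\wh X^{\otimes q}\otimes E$. Since
  $X\setminus M$ has codimension at least two, $\sigma$ extends to a section of
  the reflexive sheaf $(\pi_*\wh F)^{**}$, and is algebraic by GAGA. It is thus a
  rational section of $\wh F$, with poles along the $D_i$ only. By \eqref{eq:psi},
  its norm with respect to $\kappa$ is at most $e^{C\psi}$. By
  Proposition~\ref{prop:tsuji}, the same holds with respect to $\omega$. Hence
  $0 \leq u \leq C\psi$.

  Lemmas~\ref{lem:liouville} and \ref{lem:flux} now give $\Delta u=0$, so both
  terms in \eqref{eq:log} vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
  Take for $E$ the trivial line bundle. Then $R_F=0$ because $\omega$ is
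  Ricci-flat, so every holomorphic tensor is parallel. Conversely, parallel
  transport extends a holonomy-invariant tensor at $x$ to a parallel tensor, which
  is holomorphic since $\nabla^{0,1} = \bar\partial$.
\end{proof}

\part{Holonomy}\label{part:III}

\section{Varieties with vanishing augmented irregularity}\label{sec:q0}

\begin{setupnot}\label{setting2}
  In addition to Setting~\ref{setting}, assume that $\wt q(X)=0$ and that every
  finite \'etale cover of $M$ extends to a finite \'etale cover of $X$. Fix
  $x \in M$. Write $\Gamma := \pi_1(M,x)$ and $V := T_xM$, and let $\wt M$ be the
  universal cover of $M$. Let $G \subseteq \mathrm U(V)$ be the holonomy group and
  $G^\circ$ its identity component, so that $\Gamma$ surjects onto $G/G^\circ$. We
  identify $V_0 := V^{G^\circ}$ with the space of parallel holomorphic vector
  fields on $\wt M$.
\end{setupnot}

We will show that $V_0 = 0$ and that $G/G^\circ$ is finite.

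\subsection{Representations of the fundamental group}

\begin{lem}[First consequences]\label{lem:basic}
  In Setting~\ref{setting2}, the following holds.
  \begin{enumerate}[label=\textup{(\alph*)}]
  \item\label{il:a} Every finite-dimensional complex representation of $\Gamma$
    factors through $\pi_1(X)$.
  \item\label{il:b} Every subgroup of finite index in $\Gamma$ has finite
    Abelianisation.
  \item\label{il:c} The group $G$ has no finite orbit in $V^*\setminus\{0\}$.
  \end{enumerate}
\end{lem}
\begin{proof}
  The group $\Gamma$ is finitely generated and surjects onto $\pi_1(X)$, as $X$ is
  normal. By assumption, every homomorphism from $\Gamma$ to a finite group
  factors through $\pi_1(X)$. Item~\ref{il:a} follows, because finitely generated
  linear groups are residually finite by Malcev's theorem.

  A subgroup $\Gamma'$ of finite index equals $\pi_1(X'_{\reg})$ for a finite
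  \'etale cover $X' \to X$, and has the same finite quotients as $\pi_1(X')$. The
  exponential sequence embeds $H^1(X',\mathbb Z)$ into $H^1(X',\cO_{X'}) = 0$. So,
  the finite Abelian quotients of $\Gamma'$ have bounded order. This proves
  \ref{il:b}.

  A covector with finite orbit extends to a parallel holomorphic one-form on
  $X'_{\reg}$, for some $X'$ as above. This form is closed, and its periods vanish
  by \ref{il:b}. It is thus the differential of a holomorphic function, which
  extends to $X'$ and is constant. This proves \ref{il:c}.
\end{proof}

\begin{fact}[Harmonic metrics, {\cite{Cor88}, \cite[Lem.~1.1 and Thm.~1]{Sim92}}]\label{fact:corlette}
  An irreducible flat complex vector bundle $E$ on a compact K\"ahler manifold
  admits a Hermitian metric and a holomorphic structure for which the flat
  connection is $\nabla+\theta+\theta^*$. Here, $\nabla$ is the Chern connection,
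  and $\theta$ is a holomorphic one-form with values in $\End E$ such that
  $\theta\wedge\theta = 0$ and
  $\Theta_E = -(\theta\wedge\theta^* + \theta^*\wedge\theta)$. \qed
\end{fact}

\begin{prop}[Unitarity]\label{prop:unitary}
  In Setting~\ref{setting2}, every irreducible, finite-di\-men\-sional complex
  representation of $\Gamma$ preserves a Hermitian inner product.
\end{prop}
\begin{proof}
  By Lemma~\ref{lem:basic}\ref{il:a}, the associated flat bundle on $M$ extends to
  $X$, and hence to an irreducible flat bundle $E$ on $\wh X$. Apply
  Fact~\ref{fact:corlette}. We need to show that $\theta=0$.

  View $\theta$ as a section of $F := T^*M\otimes\End E|_M$. At a point of $M$,
  choose an $\omega$-unitary frame $(e_j)$ and set $\theta_j := \theta(e_j)$. The
  $\theta_j$ commute, and $R_E = -\sum_j[\theta_j,\theta_j^*]$. Since $\omega$ is
  Ricci-flat, the Jacobi identity gives
  \begin{align*}
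    \langle R_F\theta,\theta\rangle
    &= -\sum_{j,k}\bigl\langle[[\theta_j,\theta_j^*],\theta_k],\theta_k\bigr\rangle
     = -\sum_{j,k}\bigl\langle[\theta_j,[\theta_j^*,\theta_k]],\theta_k\bigr\rangle\\
    &= -\sum_{j,k}\bigl|[\theta_j^*,\theta_k]\bigr|^2 \;\leq\; 0 .
  \end{align*}
  By Theorem~\ref{thm:twisted}, the form $\theta$ is parallel and all
  $[\theta_j^*,\theta_k]$ vanish. The $\theta_j$ are thus commuting normal
  operators, and $\theta_x$ is diagonal in a suitable basis of $E_x$, with entries
  $\alpha_1,\dots,\alpha_r \in V^*$. Since $\theta$ is parallel, $G$ preserves the
  finite set $\{\alpha_1,\dots,\alpha_r\}$. By Lemma~\ref{lem:basic}\ref{il:c},
  all $\alpha_i$ are zero. Hence $\theta=0$.
\end{proof}

\begin{cor}[Vector fields on the universal cover]\label{cor:fields}
  In Setting~\ref{setting2}, every non-zero, finite-dimensional,
  $\Gamma$-invariant complex vector space of holomorphic vector fields on $\wt M$
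  contains a non-zero parallel field.
\end{cor}
\begin{proof}
  Let $W$ be an irreducible subrepresentation. By
  Lemma~\ref{lem:basic}\ref{il:a} and Proposition~\ref{prop:unitary}, the bundle
  $(\wt M\times W)/\Gamma$ extends to a flat Hermitian bundle $E$ on $\wh X$.
  Evaluation of vector fields is a holomorphic section of $TM\otimes E^*|_M$. This
  bundle has zero mean curvature, so the section is parallel by
  Theorem~\ref{thm:twisted}. In other words, all elements of $W$ are parallel.
\end{proof}

\subsection{The flat factor}

Although de Rham's splitting theorem does not apply to the incomplete manifold
$\wt M$, its flat factor does split off.

\begin{lem}[Splitting off the flat factor]\label{lem:split}
  In Setting~\ref{setting2}, there is an isomorphism of K\"ahler manifolds
  $\wt M \cong V_0\times Y$ under which the fields in $V_0$ generate the
  translations of the first factor. The group $\Gamma$ acts diagonally, by
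  holomorphic isometries of both factors.
\end{lem}
\begin{proof}
  We show first that the fields in $V_0$ are complete. Let $\wt X$ be the
  universal cover of $X$. Its smooth locus is the quotient of $\wt M$ by the
  kernel of $\Gamma\to\pi_1(X)$, and this kernel acts trivially on $V_0$ by
  Lemma~\ref{lem:basic}\ref{il:a}. Every $\xi \in V_0$ thus descends to
  $\wt X_{\reg}$, and extends to a holomorphic vector field on $\wt X$ by
  normality. As such, it has a local flow by biholomorphic maps, \cite{Kau65}, and
  this flow preserves $\wt X_{\reg}$.

  Choose a compact set $L \subseteq \wt X$ whose $\pi_1(X)$-translates cover
  $\wt X$. By compactness of $L$ and of the unit sphere in $V_0$, there is
  $t_0>0$ such that the flows of all unit vectors $\xi \in V_0$ exist on $L$ for
  $|t|<t_0$. Deck transformations preserve this unit sphere, so the same $t_0$
  works on all of $\wt X$. The flows are therefore complete on $\wt X_{\reg}$, and
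  hence on $\wt M$.

  Parallel fields commute and are Killing. So, the additive group $V_0$ acts on
  $\wt M$ by holomorphic isometries, $(\xi,p)\mapsto\xi\cdot p$. Orthogonal
  projection to the subbundle spanned by $V_0$ is a parallel $V_0$-valued
  one-form, and hence equals $dz$ for a holomorphic map $z : \wt M\to V_0$. We
  have $z(\xi\cdot p) = z(p)+\xi$. Setting $Y := z^{-1}(0)$, it follows that the
  action map $V_0\times Y\to\wt M$ is bijective, and its differential is a
  complex-linear isometry at every point. Finally, $\Gamma$ preserves the
  subbundle spanned by $V_0$ and its orthogonal complement, and therefore acts
  diagonally.
\end{proof}

\begin{prop}[Absence of flat directions]\label{prop:noflat}
  In Setting~\ref{setting2}, we have $V_0=0$.
\end{prop}
\begin{proof}
  Let $I$ be the group of holomorphic isometries of the connected manifold $Y$.
  This is a Lie group that acts properly on $Y$. Completeness is not required
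  here, see \cite[Ch.~II, Thm.~1.2]{Kob72}.

  \subsubsection*{Step 1: The group $I$ is discrete}
  The Lie algebra of $I$ spans a finite-dimensional, $I$-invariant complex vector
  space of holomorphic vector fields on $Y$. Viewed on $\wt M = V_0\times Y$, this
  space is $\Gamma$-invariant. Its elements are orthogonal to $V_0$, so it
  contains no non-zero parallel field. By Corollary~\ref{cor:fields}, it is zero.

  \subsubsection*{Step 2: The kernel $\Gamma_0$ of $\Gamma\to I$ acts cocompactly on $V_0$}
  The group $\Gamma_0$ acts freely and properly discontinuously on $\wt M$ and
  trivially on $Y$. Hence $V_0/\Gamma_0$ is a complete flat manifold. Let
  $B\subseteq Y$ be a non-empty, relatively compact open set. By Step~1, the
  number $k$ of elements $g\in I$ with $gB\cap B\neq\emptyset$ is finite. The
  local isometry $(V_0/\Gamma_0)\times B\to M$ is at most $k$-to-one. Since $M$
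  has finite volume by the proof of Lemma~\ref{lem:flux},
  \[
    \Vol(V_0/\Gamma_0)\cdot\Vol(B) \leq k\cdot\Vol(M) < \infty .
  \]
  A complete manifold of non-negative Ricci curvature and finite volume is
  compact, \cite{Yau76}. So, $V_0/\Gamma_0$ is compact.

  \subsubsection*{Step 3: End of proof}
  By Bieberbach's theorem, the translations in $\Gamma_0$ form a lattice $\Lambda$
  of full rank in $V_0$. As $\Gamma_0$ is normal in $\Gamma$, the linear action of
  $\Gamma$ on $V_0$ preserves $\Lambda$. Being unitary, it has finite image. This
  image is also the image of $G$ in $\mathrm U(V_0)$. All $G$-orbits in
  $V_0^*\subseteq V^*$ are thus finite, and Lemma~\ref{lem:basic}\ref{il:c} gives
  $V_0=0$.
\end{proof}

\subsection{Finiteness of connected components}

\begin{prop}[Finiteness of $G/G^\circ$]\label{prop:components}
  In Setting~\ref{setting2}, the group $G/G^\circ$ is finite.
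\end{prop}
\begin{proof}
  Since $V_0=0$, there are decompositions $V = \bigoplus V_i$ and
  $G^\circ = \prod G_i$, where $G_i$ acts irreducibly and non-trivially on the
  real vector space $V_i$ and trivially on the other summands,
  \cite[Ch.~IV, Thm.~5.4]{KN63}. The $V_i$ are pairwise non-isomorphic
  representations. Any endomorphism that commutes with $G^\circ$ thus preserves
  each of them. In particular, they are complex subspaces. By Schur's lemma, the
  centraliser of $G^\circ$ in $\mathrm U(V)$ is Abelian.

  Let $N\subseteq\mathrm U(V)$ be the normaliser of the Lie algebra $\mathfrak g$
  of $G^\circ$. This is a compact group that contains $G$. In its Lie algebra, the
  orthogonal complement of the ideal $\mathfrak g$ with respect to an invariant
  inner product commutes with $\mathfrak g$, and is hence Abelian. It follows that
  $N^\circ/G^\circ$ is Abelian. As $N/N^\circ$ is finite, $G/G^\circ$ has an
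  Abelian subgroup of finite index. But $G/G^\circ$ is a quotient of $\Gamma$, so
  it is finite by Lemma~\ref{lem:basic}\ref{il:b}.
\end{proof}

\section{Proof of Theorem~\ref*{thm:B} (``Holonomy cover'')}\label{sec:cover}

We use two covering constructions. The first is a consequence of Kawamata's
theorem on the Albanese map, \cite{Kaw85}.

\begin{fact}[Covering constructions]\label{fact:covers}
  Let $X$ be a projective klt variety.
  \begin{enumerate}[label=\textup{(\alph*)}]
  \item\label{il:kaw} If $X$ is canonical and $K_X\equiv0$, there is a
    quasi-\'etale cover $A\times Z\to X$, where $A$ is Abelian and $Z$ satisfies
    \ref{B2}, \cite[Cor.~3.6]{GKP16b}.
  \item\label{il:gkp} There is a quasi-\'etale cover $X'\to X$ such that every
    finite \'etale cover of $X'_{\reg}$ extends to a finite \'etale cover of $X'$,
    \cite[Thm.~1.5]{GKP16a}. \qed
  \end{enumerate}
\end{fact}

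\subsection*{Step 1: The product decomposition}

The cyclic cover of $X$ defined by the torsion divisor $K_X$ is quasi-\'etale. It
has trivial canonical divisor, and hence canonical singularities. Applying
Fact~\ref{fact:covers}\ref{il:kaw} to it, we obtain a quasi-\'etale cover
$\gamma : A\times Z\to X$ that satisfies \ref{B2}. This property persists under
quasi-\'etale covers of $Z$, so we may assume that $Z$ has the extension property
of Fact~\ref{fact:covers}\ref{il:gkp}.

Every subgroup of finite index in $\pi_1(A)\times\pi_1(Z_{\reg})$ contains a
product of subgroups of finite index. Every quasi-\'etale cover of $X$ is
therefore dominated by a product $A'\times Z'$ of quasi-\'etale covers of $A$ and
$Z$, and $q(A'\times Z') = \dim A$. The irregularity does not decrease in finite
covers, by the trace map. This proves \ref{B1}.

\subsection*{Step 2: The metric splits}

Since $q(Z)=0$, we have $\gamma^*H\sim\pr_1^*H_A+\pr_2^*H_Z$ for divisors $H_A$
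and $H_Z$, \cite[Ch.~III, Ex.~12.6]{Har77}. Both are ample, as one sees by
restricting to the factors. Let $\omega_A\in c_1(H_A)$ be the
translation-invariant form, and let $\omega_Z\in c_1(H_Z)$ be given by
Theorem~\ref{thm:EGZ}. The positive currents $\gamma^*\omega$ and
$\pr_1^*\omega_A+\pr_2^*\omega_Z$ both lie in $c_1(\gamma^*H)$ and have bounded
potentials. Their top powers are constant multiples of $\mu_{A\times Z}$ on a
dense Zariski-open set, and hence everywhere, because they do not charge proper
analytic subsets. By the uniqueness in Theorem~\ref{thm:EGZ}, the two currents
agree.

\subsection*{Step 3: Making the holonomy connected}

If $Z$ is a point, we are done. Otherwise, $(Z,\omega_Z)$ is as in
Setting~\ref{setting2}. By Propositions~\ref{prop:noflat} and
\ref{prop:components}, its holonomy group $G$ has finitely many components, and
$G^\circ$ fixes no non-zero vector. The kernel of $\pi_1(Z_{\reg})\to G/G^\circ$
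defines a finite \'etale cover of $Z_{\reg}$ with holonomy group $G^\circ$. This
cover is the smooth locus of a finite \'etale cover $Z'\to Z$, and the pull-back
of $\omega_Z$ is again a metric as in Theorem~\ref{thm:EGZ}. Replace $Z$ by $Z'$.
Since $(A,\omega_A)$ has trivial holonomy, \ref{B3} follows. \qed

\begin{cor}[Finiteness of connected components]
  In the situation of Theorem~\ref{thm:A}, the holonomy group of
  $(X_{\reg},\omega)$ has finitely many connected components.
\end{cor}
\begin{proof}
  Let $U := \gamma^{-1}(X_{\reg}) \subseteq A\times Z_{\reg}$. Einstein metrics
  are real-analytic, so $U$ and $A\times Z_{\reg}$ have the same restricted
  holonomy, \cite[Ch.~II, Thm.~10.8]{KN63}. By \ref{B3}, the group $\Hol(U)$ is
  therefore connected. It has finite index in $\Hol(X_{\reg})$, because
  $U\to X_{\reg}$ is a finite \'etale cover.
\end{proof}

\end{document}
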